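\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathsf{b}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\KO}{{}_{\mathbb{Q}}\boldsymbol{K}_0^{\Delta}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHOM}{RHOM}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cl}{cl}

\title[Idempotent ideals and the blob 2-category]
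{Idempotent ideals, dg-enhanced KLRW algebras and the blob 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lacabanne, Naisse and Vaz that the blob
algebra acts on derived categories of dg-enhanced KLRW algebras, commutes with
the categorical $\slt$-action, and is categorified by this action. The double
braiding bimodule is an idempotent ideal, and a derivation gives it a two-term
resolution by bimodules. No $A_\infty$-structure is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur--Weyl duality pairs a quantum group with an algebra of diagrams, and one
expects both sides to act on a categorification. For a Verma module tensored
with two-dimensional representations of $U_q(\slt)$, the diagrams form the blob
algebra of Martin and Saleur~\cite{MS}. This paper is about the categorical form
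of that duality.

\subsection{State of the art}

\subsubsection{The blob action}
Webster~\cite{We1,We2} categorified tensor products of integrable modules, with
their cups and caps, using KLRW algebras. Naisse and Vaz~\cite{NV} categorified
Verma modules by adding an odd generator to the nilHecke algebra. Lacabanne,
Naisse and Vaz~\cite{LNV} combined the two constructions. They defined algebras
$T^r$, cup and cap functors $\sB_i$ and $\bar\sB_i$, and a double braiding
functor $\Xi=X\Lo-$, and they proved Theorem~\ref{thm:main} below.

Their proof resolves $X$ on one side, for any number of black strands, so that
the other action survives only as an $A_\infty$-action. The quadratic relation
is then given by a recursively defined map. Checking the resolution, and
checking that this map is a quasi-isomorphism of bimodules, takes most of
\cite[Appendix~A]{LNV}.

\subsubsection{Related work}
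Dupont and Naisse~\cite{DN} extended the algebras to several Verma factors.
Guicardi~\cite{Gu} constructed braiding functors for them, away from the
leftmost strand. We know of no other proof of the blob relations. Idempotent
ideals are a familiar source of derived autoequivalences, see \cite{DW,Go,Zh}.
We use this point of view, but no result of those papers.

\subsection{The work in this paper}

We prove the following, with the definitions of~\cite{LNV} recalled in the text.

\begin{thm}\label{thm:main}
Let $\Bbbk$ be a commutative ring. The following hold for dg-functors between
the derived dg-categories $\mathcal{D}_{dg}(T^r,0)$, up to quasi-isomorphism.
\begin{enumerate}
\item[(a)] The functors $\Xi$, $\sB_i$ and $\bar\sB_i$ commute with $\sE$ and $\sF$.
\item[(b)] Cups, caps and double braidings on disjoint strands commute, and
\[
\bar\sB_{i\pm1}\sB_i\cong\Id,\qquad
\bar\sB_i\sB_i\cong q\Id[1]\oplus q^{-1}\Id[-1].
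\]
\item[(c)] The functor $\Xi$ is an autoequivalence, with inverse $\RHOM_T(X,-)$.
\item[(d)] We have
\begin{align*}
\Cone\bigl(\lambda q^2\Xi[1]\to q^2\Id[1]\bigr)[1]
 &\cong\Cone\bigl(\Xi\circ\Xi\to\lambda^{-1}\Xi\bigr),\\
\bar\sB_1\circ\Xi\circ\sB_1
 &\cong\lambda q\Id[1]\oplus\lambda^{-1}q^{-1}\Id[-1].
\end{align*}
\item[(e)] If $\Bbbk$ is a field, the asymptotic Grothendieck category
$\KO(\fB)$ of the blob $2$-category is equivalent to the blob category $\cB$.
In particular $\KO(\fB(r,r))$ is isomorphic to the blob algebra $\cB_r$.
\end{enumerate}
\end{thm}

\subsubsection{The method (Sections~\ref{sec:bim} and~\ref{sec:blob})}
Up to a shift, $X$ is a two-sided ideal $I_0\subset T$ generated by idempotents.
The cups are quotients by similar ideals. All of them have short resolutions,
induced from algebras with a \emph{single} black strand.

The main new step is Proposition~\ref{prop:G}. The differential $d_N$ of
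\cite{NV,LNV} still makes sense for $N=-1$ once the dots are inverted, and it
produces an exact sequence of bimodules
\[
0\to\lambda^2q^2T[1]\to G\to I_0\to0
\]
with $G$ projective on the left. The quadratic relation follows at once, and the
class of this extension splits $\bar\sB_1\Xi\sB_1$.

\subsubsection{What is assumed}
From \cite{LNV} we take only definitions. We use standard facts on Coxeter
groups and derived Morita theory and, for~(e), the uncategorified duality of
Theorem~\ref{thm:SW}. The categorification of the tensor products themselves
\cite[\S4]{LNV} is a separate theorem, which we neither use nor reprove.

\section{Quantum $\slt$ and the blob category}

Let $\bK=\mathbb{Q}(\!(q,\lambda)\!)$ be the field of Laurent series used in
\cite{LNV}, and put $\langle\mu\rangle=(\mu-\mu^{-1})/(q-q^{-1})$. In
$U_q(\slt)$ we have $EF-FE=\langle K\rangle$ and
\[
\Delta(E)=E\otimes1+K^{-1}\otimes E,\qquad \Delta(F)=F\otimes K+1\otimes F.
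\]
Let $M=M(\lambda)$ be the Verma module with highest weight $\lambda$. Let $V$ be
the two-dimensional module, with basis $\nu_0$ and $\nu_1=F\nu_0$.

The \emph{blob category} $\cB$ is the $\bK$-linear category with objects
$r\in\mathbb{N}$ and generators $\cup_i\colon r-2\to r$ and
$\cap_i\colon r\to r-2$ for $1\le i<r$, and $\xi\colon r\to r$ for $r\geq1$.
Here $\cup_i$ and $\cap_i$ involve strands $i$ and $i+1$, and $\xi$ involves
strand~$1$. Generators on disjoint strands commute, and
\begin{equation}\label{eq:blob}
\begin{gathered}
\cap_{i\pm1}\cup_i=1,\qquad \cap_i\cup_i=-(q+q^{-1}),\\
\cap_1\xi\cup_1=-(\lambda q+\lambda^{-1}q^{-1}),\qquad
(\xi-\lambda^{-1})(\xi-\lambda q^2)=0.
\end{gathered}
\end{equation}
The blob algebra is $\cB_r=\Hom_\cB(r,r)$. The category $\cB$ acts on the
modules $M\otimes V^{\otimes r}$ by intertwiners. The cup is
$1\mapsto\nu_1\otimes\nu_0-q\,\nu_0\otimes\nu_1$. The cap sends
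$\nu_0\otimes\nu_1\mapsto1$, $\nu_1\otimes\nu_0\mapsto-q^{-1}$ and
$\nu_a\otimes\nu_a\mapsto0$. Finally $\xi$ acts on
$M\otimes V=M(\lambda q)\oplus M(\lambda q^{-1})$ by the scalars $\lambda^{-1}$
and $\lambda q^2$.

\begin{thm}[{\cite[Theorem 4.9]{ILZ}, see also \cite{LV}}]\label{thm:SW}
This action of $\cB$ is faithful.
\end{thm}

In \cite{ILZ} the parameter $\lambda$ is a power of $q$. Linear independence of
the standard spanning diagrams at such a value implies it for formal $\lambda$.

For a word $w$ in the letters $\bb$ (black) and $\rr$ (red), define a vector
$m_w$ as follows: $m_\emptyset$ is the highest weight vector of $M$, and
$m_{w\bb}=Fm_w$, $m_{w\rr}=m_w\otimes\nu_0$. If the word $u$ has $i-1$ red
letters, then
\begin{equation}\label{eq:action}
\begin{aligned}
\cup_i\,m_{uv}&=(1+q^2)\,m_{u\rr\bb\rr v}-q\,m_{u\bb\rr\rr v}-q\,m_{u\rr\rr\bb v},\\
\cap_i\,m_{u\rr\rr v}&=0,\qquad\qquad\ \cap_i\,m_{u\rr\bb\rr v}=-q^{-1}m_{uv},\\
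\xi\,m_{\rr v}&=\lambda^{-1}m_{\rr v},\qquad
\xi\,m_{\bb\rr v}=\lambda q^2m_{\bb\rr v}-q(\lambda-\lambda^{-1})\,m_{\rr\bb v}.
\end{aligned}
\end{equation}
Indeed, the three maps commute with $F$ and with $-\otimes\nu_0$, so one may
take $v$ empty. The first two lines then follow from the formula for
$\Delta(F)$. The last holds because
$\langle\lambda q\rangle m_{\bb\rr}-\langle\lambda\rangle m_{\rr\bb}$ is the
highest weight vector of $M(\lambda q^{-1})$.

\section{Dg-enhanced KLRW algebras}

\subsection{Conventions}

Modules and bimodules carry three gradings $(h,q,\lambda)$, and $|t|$ is the
$h$-degree of $t$. The letters $q$ and $\lambda$ also denote grading shifts. The
shift $\Pi$ raises $h$ by one and multiplies the left action of $t$ by
$(-1)^{|t|}$.

Our dg-algebras have zero differential. We can therefore work with ordinary
complexes of graded bimodules, with shift $[1]$ and homology $H_k$, and totalize
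at the end. Totalization respects quasi-isomorphisms and derived tensor
products, and turns both $\Pi$ and $[1]$ into the homological shift of
dg-bimodules. Isomorphisms in the derived category of bimodules thus give
quasi-isomorphisms of dg-functors. Tensor products of bimodules are taken over
the evident algebra. We omit grading shifts that are determined by the maps.

\subsection{The algebras}

The algebra $T=T^r$ (written $T^{\lambda,r}$ in \cite{LNV}) is spanned over
$\Bbbk$ by diagrams with a blue strand on the far left, $r$ red strands and any
number of black strands. A horizontal slice, without the blue strand, is a word
$w$. It has an idempotent $1_w$, and we put $P_w=T1_w$. The product $st$ is $s$
on top of $t$.

The generators are the dot $x$ on a black strand, the crossings
\[
\tau\colon\bb\bb\to\bb\bb,\qquad
\alpha\colon\bb\rr\to\rr\bb,\qquad
\beta\colon\rr\bb\to\bb\rr,
\]
and the nail $\omega$, which joins the first strand of a word $\bb w$ to the
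blue strand. Surrounding vertical strands are not written, and distant
generators commute.

It is convenient to let each red strand carry a monic polynomial $Q$. Unless we
say otherwise $Q(x)=x$, which gives the algebra of \cite{LNV}. Numbering the
black strands from the left, the relations are
\begin{gather}
\tau^2=0,\quad \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\quad
\tau x_1-x_2\tau=1=x_1\tau-\tau x_2,\label{eq:nh}\\
x\alpha=\alpha x,\quad x\beta=\beta x,\quad
\alpha\beta=Q(x),\quad\beta\alpha=Q(x),\label{eq:r2}\\
\tau\alpha\alpha=\alpha\alpha\tau\ \text{ on }\bb\bb\rr,\qquad
\tau\beta\beta=\beta\beta\tau\ \text{ on }\rr\bb\bb,\label{eq:slide}\\
\beta\tau\alpha-\alpha\tau\beta=\frac{Q(x_1)-Q(x_2)}{x_1-x_2}
\ \text{ on }\bb\rr\bb,\label{eq:r3}\\
\omega x_1=x_1\omega,\quad\omega^2=0,\quad
\omega\tau\omega\tau=-\tau\omega\tau\omega.\label{eq:nail}
\end{gather}
The elements $x,\tau,\alpha,\beta$ have $q$-degrees $2,-2,\deg Q,\deg Q$, and
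$\omega$ has degree $(1,0,2)$. Reflection in a horizontal line is an
anti-involution $t\mapsto t^*$. It turns a bimodule $Y$ into its \emph{mirror}
$Y^*$ and reverses tensor products.

Let $b_i(w)$ be the number of black letters between the $i$th and $(i+1)$st red
letters of $w$, so that $b_0(w)$ counts those before the first. For $0\le i<r$,
let $e_i$ be the sum of the $1_w$ with $b_i(w)=0$.

\subsection{A basis}

Let $W_n$ be the group of signed permutations, with Coxeter generators
$s_0,\dots,s_{n-1}$, where $s_0$ changes the first sign; see \cite{BB}. Read a
nail as $s_0$ and a crossing in positions $j,j+1$ as $s_j$. A diagram without
dots then becomes an expression in $W_n$, in which a strand changes sign at each
nail. An expression is reduced exactly when it repeats no reflection. This means
that each strand is nailed at most once, and that two strands cross at most once
with equal signs and at most once with opposite signs.

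Call $\sigma\in W_n$ \emph{admissible} from $w$ to $v$ if it takes the colours
of $w$ to those of $v$ and keeps the red strands positive and in order. By the
criterion above, every reduced expression of such a $\sigma$ is a diagram of
$T$. Choose one and call it $\psi_\sigma$. If there are $b$ black strands,
erasing the red strands gives a bijection $\sigma\mapsto\bar\sigma$ from the
admissible elements onto $W_b$, and takes reduced expressions to reduced
expressions.

\begin{thm}\label{thm:basis}
For any such choices, the elements $\psi_\sigma x_1^{a_1}\cdots x_b^{a_b}$ form
a $\Bbbk$-basis of $1_vT1_w$.
\end{thm}

The argument follows the pattern of \cite{KL}, with the polynomial actions of
\cite{We1,NV}.

\begin{proof}
Filter by the number of crossings and nails. Modulo lower terms, dots slide to
the bottom, each $s_js_j$ vanishes, and the braid moves of $W_n$ hold up to
sign. (A move of length three involves at most one red strand, and a move of
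length four involves none.) By Tits' word property \cite[Theorem~3.3.1]{BB},
braid moves connect any two reduced expressions of an element, and bring any
other expression to one containing some $s_js_j$. So our elements span.

Let $R$ be $\Bbbk[x_1,\dots,x_b]$ with the non-zero-divisors $x_k-x_l$ and
$Q(x_k)$ inverted. Let $L=R\otimes\bigwedge(\eta_1,\dots,\eta_b)$, with $S_b$
permuting both sets of variables. Let $\widehat T$ be the sum over $b$ of the
matrix algebras over $L\rtimes S_b$ indexed by the words with $b$ black letters.
Define $T\to\widehat T$, on the $k$th black strand, by
\[
x\mapsto x_k,\quad
\tau\mapsto\partial_k=(x_k-x_{k+1})^{-1}(1-s_k),\quad
\alpha\mapsto1,\quad\beta\mapsto Q(x_k),\quad\omega\mapsto\eta_1.
\]
Relations \eqref{eq:nh}--\eqref{eq:r3} are the usual identities for divided
differences. In \eqref{eq:nail}, both $\partial_1\eta_1\partial_1\eta_1$ and
$-\eta_1\partial_1\eta_1\partial_1$ equal
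$\eta_1\eta_2(x_1-x_2)^{-1}\partial_1$.

As a right $R$-module, $L\rtimes S_b$ has a basis
$[\rho]=g\prod_{j\in J}\eta_j$ indexed by $\rho\in W_b$, where $g$ is the
permutation underlying $\rho$ and $J$ is the set of letters it negates. A
product of the elements $\eta_1,s_1,\dots,s_{b-1}$ is $0$ or $\pm[\rho]$, where
$\rho$ is the corresponding product in $W_b$. It is nonzero if the expression is
reduced. Hence $\psi_\sigma$ maps to $[\bar\sigma]$ times a unit of $R$, plus
terms $[\rho]$ with $\rho$ shorter than $\bar\sigma$. This proves linear
independence.
\end{proof}

In particular $T\subset\widehat T$. We shift the gradings of the matrix entries
so that this inclusion is homogeneous.

Fix words $u,v$, and call a set of consecutive strands placed between them a
\emph{window}. Let $A$ be the algebra of nail-free diagrams on the window. If
$u$ is empty we may instead let $A$ consist of all diagrams on it. Let
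$W'\subset W_n$ be the corresponding parabolic subgroup.

\begin{cor}\label{cor:free}
The right $A$-module $\bigoplus_wT1_{uwv}$ is the direct sum of the projective
modules $\psi_dx^{a}\cdot1_wA$. Here $x^a$ runs over the monomials in the dots
outside the window, and $d$ over the admissible elements starting at $uwv$ that
are minimal in $dW'$. In particular, induction from $A$ to $T$ is exact.
\end{cor}

\begin{proof}
Write $\sigma=d\sigma'$ with $\sigma'\in W'$ and $d$ minimal. Lengths add, so we
may choose $\psi_\sigma=\psi_d\psi_{\sigma'}$ in Theorem~\ref{thm:basis}.
\end{proof}

Recall that $d$ is minimal exactly when the signed end positions of the window
strands are increasing, and also positive if $s_0\in W'$.

\begin{cor}\label{cor:corner}
The algebra $e_0Te_0$ is generated by the elements $\alpha\omega\beta$ on the
words $\rr\bb v$ and by the nail-free diagrams to the right of the first red
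strand.
\end{cor}

\begin{proof}
An admissible element between words beginning with $\rr$ fixes the first strand.
Erase that strand, take a reduced expression of what remains, and put the strand
back, replacing each $\omega$ by $\alpha\omega\beta$. The result is reduced, so
we may choose it as $\psi_\sigma$.
\end{proof}

The next lemma is the categorical Serre relation of \cite{KL}.

\begin{lem}\label{lem:serre}
We have $P_{u\bb\bb\rr v}\oplus P_{u\rr\bb\bb v}\cong
qP_{u\bb\rr\bb v}\oplus q^{-1}P_{u\bb\rr\bb v}$.
\end{lem}

\begin{proof}
By \eqref{eq:nh}, $\tau x_1\tau=\tau=-\tau x_2\tau$. So $1=x_1\tau-\tau x_2$ on
$\bb\bb$ and $1=\beta\tau\alpha-\alpha\tau\beta$ on $\bb\rr\bb$ are sums of two
idempotents. Each has the form $\pm y\tau z$ with $\tau zy\tau=\pm\tau$, so
right multiplication by $y\tau$ identifies $Ty\tau z$ with $q^{\deg z}T\tau$.
Put $N=P_{u\bb\bb\rr v}\tau\oplus P_{u\rr\bb\bb v}\tau$. Then the left side of
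the statement is $N\oplus q^2N$, and $P_{u\bb\rr\bb v}\cong qN$.
\end{proof}

Fix $0\le i<r$. By induction on $b_i$, every $P_w$ is a summand of a finite sum
of shifts of modules $P_{w'}$ with $b_i(w')\le1$, and lies in the triangulated
category they generate. This reduction changes only $b_i$ and $b_{i+1}$. Hence
\emph{a complex of bimodules $Y$ is acyclic as soon as $Y1_w$ is acyclic for all
$w$ with $b_i(w)\le1$}. We use this without further comment.

\section{Cups, caps and the double braiding}\label{sec:bim}

\subsection{Idempotent ideals}

For $0\le i<r$ put $I_i=Te_iT$ and $\bar T_i=T/I_i$. If $b_i(w)=0$ then
$I_i1_w=P_w$. If $b_i(w)=1$, define diagrams $g'\colon w\to w'$,
$h'\colon w'\to w$, $g''\colon w\to w''$ and $h''\colon w''\to w$ by
\[
\begin{array}{c|ccc|cccc}
 & w & w' & w'' & g' & h' & g'' & h''\\ \hline
i=0 & \bb\rr v & \rr\bb v & \rr\bb v & \alpha & \omega\beta & \alpha\omega & \beta\\
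i\ge1 & u\rr\bb\rr v & u\rr\rr\bb v & u\bb\rr\rr v & \alpha & \beta & \beta & \alpha
\end{array}
\]
In both cases $h'g'=h''g''$, so we get a complex
\[
C_w:\qquad P_w\xrightarrow{\ t\mapsto(th',\,-th'')\ }P_{w'}\oplus P_{w''}
\xrightarrow{\ (t',t'')\mapsto t'g'+t''g''\ }P_w .
\]
For $i\ge1$ this is Webster's complex \cite{We2}. For $i=0$ it is the smallest
case of the complex in \cite[\S5]{LNV}.

\begin{prop}\label{prop:res}
If $b_i(w)=1$, then $C_w$ is a projective resolution of $\bar T_i1_w$.
\end{prop}

\begin{proof}
The complex is induced from the window $\bb\rr$ with nails if $i=0$, and from
the nail-free window $\rr\bb\rr$ if $i\ge1$. We compute in the window, one top
word at a time, using Theorem~\ref{thm:basis}. Put $S=\Bbbk[x]$.

Let $i\ge1$. At the top word $\rr\bb\rr$ the complex is $S\to S^2\to S$, with
maps $(1,-1)$ and $(x,x)$. It resolves $\Bbbk$. At each of the other two top
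words the maps are $(x,-1)$ and $(1,x)$, up to order and sign, and the complex
is exact.

Let $i=0$, and put $Z=S\oplus S\omega$ and $Z'=S\oplus Sx\omega\subset Z$. At
the top word $\bb\rr$ the complex is $Z\to Z^2\to Z$, with maps $(\omega,-1)$
and $(x,x\omega)$. It resolves $Z/xZ$. At $\rr\bb$ it is $Z\to(Z')^2\to Z$, with
maps $(x\omega,-x)$ and $(1,\omega)$. This is exact, because $Z'+Z'\omega=Z$,
and because an element $y\in Z'$ has $y\omega\in Z'$ only when $y\in xZ$.

By Corollary~\ref{cor:free}, $C_w$ resolves $N=P_w/(Tg'+Tg'')$, and $N$ is
spanned by multiples of the $\psi_d$ with $d$ minimal and starting at $w$. Such
a $d$ keeps the black strand of the window to the left of the first red strand
if $i=0$, and between the two red strands of the window if $i\ge1$. So $e_iN=0$.
Since $g',g''\in e_iT$, we conclude that $Tg'+Tg''=I_i1_w$.
\end{proof}

\subsection{Cups and caps}

Let $1\le i<r$. Let $c_+=\alpha\tau\alpha\colon\bb\,\rr\bb\rr\to\rr\bb\rr\,\bb$
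carry a black strand across the block $\rr\bb\rr$, and let $c_-=c_+^*$. The
\emph{cup bimodule} $B_i$ is the $(T^r,T^{r-2})$-bimodule generated by elements
$\gamma_{u,v}\colon uv\to u\rr\bb\rr v$ of degree zero, where $u$ has $i-1$ red
letters. They commute with diagrams supported on $u$ or on $v$, and satisfy
\begin{equation}\label{eq:cup}
g'\gamma_{u,v}=g''\gamma_{u,v}=0,\qquad
c_+\gamma_{u\bb,v}=\gamma_{u,\bb v},\qquad
c_-\gamma_{u,\bb v}=-\gamma_{u\bb,v}.
\end{equation}
The \emph{cap bimodule} is $\bar B_i=q^{-1}\Pi^{-1}B_i^*$. The functors $\sB_i$
and $\bar\sB_i$ are the derived tensor products with $B_i$ and $\bar B_i$.

\begin{prop}\label{prop:morita}
The bimodule $B_i$ is a Morita equivalence between $\bar T_i$ and $T^{r-2}$,
with inverse $B_i^*$. Multiplication by $\gamma_{u,v}$ identifies
$\bar T_i1_{u\rr\bb\rr v}$ with $B_i1_{uv}$.
\end{prop}

\begin{proof}
Let $T^\circ$ be the algebra with $r-1$ red strands, of which the $i$th, written
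$\oo$, carries $Q=1$. Erasing $\oo$ maps $T^\circ$ to $T^{r-2}$. By
Theorem~\ref{thm:basis} this map is bijective on each $1_vT^\circ1_w$.

Define \emph{cabling} $T^\circ\to\bar T_i$ by replacing $\oo$ with $\rr\bb\rr$,
and the crossings $\alpha,\beta$ involving $\oo$ with $c_+,-c_-$. We check the
relations involving $\oo$.
\begin{itemize}
\item A dot slides through $c_+$ up to the diagram
$\alpha\alpha\colon\bb\rr\bb\rr\to\rr\bb\rr\bb$. This factors through
$\bb\rr\rr\bb$, so it lies in $I_i$. The case of $c_-$ is the mirror image.
\item We have
$c_-c_+=\beta\tau x_2\tau\alpha=-\beta\tau\alpha=-1-\alpha\tau\beta$, and the
last term factors through $\bb\bb\rr\rr$. Likewise
$c_+c_-=\alpha\tau\beta=-1+\beta\tau\alpha$, where the last term factors through
$\rr\rr\bb\bb$. So $c_+$ and $-c_-$ are inverse in $\bar T_i$.
\item Relation \eqref{eq:slide} follows from \eqref{eq:nh} and \eqref{eq:slide}
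in $T$. For $Q=1$, relation \eqref{eq:r3} follows from \eqref{eq:slide} and the
invertibility just shown.
\end{itemize}

Let $b_i(w)=1$. By the proof of Proposition~\ref{prop:res}, $\bar T_i1_w$ has
basis $\psi_dx^a$, with $d$ minimal and no dot on the black strand of the block.
If the top word also has $b_i=1$, these $d$ are exactly the cables of the
admissible elements for $T^\circ$. The cable of a reduced expression is reduced,
so cabling takes a basis to a basis, up to signs. It is therefore bijective on
each $1_vT^\circ1_w$. By Lemma~\ref{lem:serre}, the idempotents with $b_i=1$
generate $\bar T_i$ as an ideal.

Erasing and cabling thus define a Morita bimodule $B'$ with
$B'1_{uv}=\bar T_i1_{u\rr\bb\rr v}$, on which $T^{r-2}$ acts through cables of
lifts to $T^\circ$. Its elements $1_{u\rr\bb\rr v}$ satisfy the defining
relations of $B_i$, so we get a map $B_i\to B'$.

Now $B_i1_{uv}=T\gamma_{u,v}$. Indeed, by \eqref{eq:cup} the cup can be moved
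across black strands until a given generator of $T^{r-2}$ lies on one side of
it, and then the two commute. By \eqref{eq:cup} and Proposition~\ref{prop:res},
$B_i1_{uv}$ is then a quotient of $\bar T_i1_{u\rr\bb\rr v}$. Hence $B_i\to B'$
is an isomorphism.

Finally, cabling commutes with $*$ up to negating both crossings with $\oo$.
That automorphism of $T^\circ$ is conjugation by $\sum_w(-1)^{k(w)}1_w$, where
$k(w)$ counts the black letters left of $\oo$. So $B_i^*$ is the inverse
bimodule.
\end{proof}

In particular $B_i$ is projective on the right, $B_i^*$ is projective on the
left, and
\begin{equation}\label{eq:cap}
B_i^*\otimes P_{u\rr\rr v}=0,\qquad B_i^*\otimes P_{u\rr\bb\rr v}\cong P_{uv},
\end{equation}
compatibly with diagrams supported on $u$ or on $v$.

\subsection{The double braiding}

Let $r\ge1$. The \emph{double braiding bimodule} $X$ is generated by elements
$\kappa=\kappa_w\colon w\to w$ of degree $(0,0,-1)$, for the words $w$ beginning
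with $\rr$. They commute with the nail-free diagrams to the right of the first
red strand, and satisfy
\begin{equation}\label{eq:X}
\kappa\,\alpha\omega\beta=\alpha\omega\beta\,\kappa,\qquad
\beta\kappa\alpha\omega=\omega\beta\kappa\alpha.
\end{equation}
We put $\Xi=X\Lo-$.

\begin{prop}\label{prop:X}
The unbraiding map $\kappa_w\mapsto1_w$ is an isomorphism $\lambda X\cong I_0$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:corner} and the first relation in \eqref{eq:X}, $\kappa$
commutes with $e_0Te_0$. If $b_0(w)=0$, it follows that $X1_w=T\kappa_w$, and
this maps isomorphically onto $P_w$.

If $b_0(w)=1$, Proposition~\ref{prop:res} gives
$e_0T1_w=e_0T\alpha+e_0T\alpha\omega$. So $X1_w$ is generated by $\kappa\alpha$
and $\kappa\alpha\omega$. By the second relation in \eqref{eq:X}, it is a
quotient of the cokernel of the first map in $C_w$. That cokernel maps
isomorphically onto $I_01_w$.
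\end{proof}

\subsection{A resolution by bimodules}

The odd derivation $\delta=\sum_kx_k^{-1}\,\partial/\partial\eta_k$ of $L$
commutes with $S_b$. So it extends to $\widehat T$, with
$\delta(st)=\delta(s)t+(-1)^{|s|}s\delta(t)$. It kills nail-free diagrams, and
$\delta(\omega)=x_1^{-1}$. It does not preserve $T$. However
$\delta(\alpha\omega\beta)=1$, so Corollary~\ref{cor:corner} gives
\begin{equation}\label{eq:delta}
\delta(e_0Te_0)\subset e_0Te_0 .
\end{equation}
Write $\Sigma=\lambda^2q^2\Pi$. The Leibniz rule makes
$\widehat T\oplus\Sigma\widehat T$ a graded $T$-bimodule, with
\[
t\cdot(m,n)=\bigl(tm,\ \delta(t)m+(-1)^{|t|}tn\bigr),\qquad
(m,n)\cdot t=(mt,nt).
\]
Let $G$ be the sub-bimodule generated by $(0,T)$ and the elements $(1_w,0)$ with
$b_0(w)=0$.

\begin{prop}\label{prop:G}
The first projection gives an exact sequence of bimodules
\[
0\to\Sigma T\to G\to I_0\to0 .
\]
If $b_0(w)\le1$, then $G1_w$ is a sum of two shifted copies of a module
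$P_{\rr v}$.
\end{prop}

\begin{proof}
Let $b_0(w)=0$ and $t\in e_0T1_w$. Then $(t,0)=t\cdot(1_w,0)-(0,\delta t)$, and
$\delta t\in T$ by \eqref{eq:delta}. Hence
$G1_w=T\cdot(1_w,0)\oplus T\cdot(0,1_w)$, and both claims hold at $w$.

Let $b_0(w)=1$. Since $e_0T1_w=e_0T\alpha+e_0T\alpha\omega$, the previous case
shows that $G1_w$ is generated by $(\alpha,0)$, $(\alpha\omega,0)$ and
$(0,1_w)$. The third generator is redundant, because
\[
\omega\beta\cdot(\alpha,0)-\beta\cdot(\alpha\omega,0)
=(\omega x-x\omega,\ x^{-1}\beta\alpha)=(0,1_w).
\]
So we have surjections $P_{w'}\oplus P_{w''}\to G1_w\to I_01_w$, whose composite
is the second map of $C_w$. The kernel of the composite is the copy of $P_w$
generated by $(\omega\beta,-\beta)$. By the displayed formula, it maps
isomorphically onto $(0,T1_w)$. Therefore the first surjection is bijective, and
the second has kernel $(0,T1_w)$.
\end{proof}

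\section{Categorification of the blob algebra}\label{sec:blob}

\subsection{The categorical $\slt$-action}

Let $\Phi=\bigoplus_wT1_{w\bb}$, where $T$ acts on the right by adding a black
strand at the far right. By Corollary~\ref{cor:free}, $\Phi$ is projective on
both sides. By definition $\sF=\Phi\otimes-$, and
$\sE=\lambda^{-1}q^{1+2b-r}\,\Phi^*\otimes-$ on the component that ends with $b$
black strands.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Multiplication gives a bimodule map $\Phi\otimes I_i\to I_i\Phi=I_i\otimes\Phi$.
It is injective because $\Phi$ is flat. It is surjective because
$I_i1_{w\bb}$ is generated by $1_{w\bb}$ if $b_i(w)=0$, and by $g',g''$ if
$b_i(w)=1$. For $i=0$ this gives $\sF\Xi\cong\Xi\sF$.

For $i\ge1$ we get $\Phi\otimes\bar T_i\cong\bar T_i\otimes\Phi$, and this is
the bimodule that adds a black strand for the algebra $\bar T_i$. Erasing and
cabling commute with adding a black strand. So Proposition~\ref{prop:morita}
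gives $\Phi\otimes B_i\cong B_i\otimes\Phi$ and
$B_i^*\otimes\Phi\cong\Phi\otimes B_i^*$.

The mirror images of these three isomorphisms are the statements for $\sE$,
since cups and caps preserve $2b-r$.
\end{proof}

\subsection{Temperley--Lieb relations}

The following three propositions prove Theorem~\ref{thm:main}(b).

\begin{prop}
We have $B_{i\pm1}^*\Lo B_i\cong qT^{r-2}[1]$.
\end{prop}

\begin{proof}
By mirror symmetry it suffices to treat $B_{i+1}^*\Lo B_i$. Write a word of
$T^{r-2}$ as $u\rr v$, showing its $i$th red letter, and place the cup just
before that letter. Apply $B_{i+1}^*\otimes-$ to $C_{u\rr\bb\rr\rr v}$. By
\eqref{eq:cap} only the term $P_{w'}$ survives, and it gives $qP_{u\rr v}[1]$.
Its generator is the class of
\[
\zeta=\alpha\colon\ u\,\rr\bb\rr\rr\,v\to u\,\rr\rr\bb\rr\,v
\qquad\text{in}\qquad
\Tor_1^T(\bar T_{i+1},\bar T_i)=(I_i\cap I_{i+1})/I_{i+1}I_i .
\]

It remains to see that these classes commute with the generators of $T^{r-2}$.
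This is clear for generators not involving the $i$th red strand. A crossing with
that strand acts, on either side and with the same sign, by carrying a black
strand across the whole block of four strands. If the strand moves right, it
commutes with $\zeta$ by \eqref{eq:slide}. If it moves left, then by
\eqref{eq:r3} the commutator is
$\pm\beta\beta\colon\rr\bb\rr\rr\bb\to\bb\rr\rr\bb\rr$. This factors through
$\bb\rr\rr\rr\bb$, whose idempotent lies in $I_{i+1}I_i$.
\end{proof}

Let $\varepsilon\colon B_i^*\Lo B_i\to B_i^*\otimes B_i\cong T^{r-2}$ be the
projection onto $H_0$. To split it we deform one red strand, as in the redotted
algebras of \cite{KS}, and use the resulting Eisenbud operator \cite{Ei}.

\begin{prop}
We have $B_i^*\Lo B_i\cong T^{r-2}\oplus q^2T^{r-2}[2]$.
\end{prop}

\begin{proof}
Put $N=B_i^*\Lo B_i$. Using $C_w$ and \eqref{eq:cap}, we see that $N1_{uv}$ is
the complex $q^2P_{uv}\to0\to P_{uv}$.

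Let $T_z$ be the algebra over $\Bbbk[z]$, with $\deg_qz=2$, in which the $i$th
red strand carries $Q=x-z$. By Theorem~\ref{thm:basis} it is free over
$\Bbbk[z]$, and $T_z/zT_z=T$. So $T\Lo_{T_z}T$ has $H_0=T$, $H_1=q^2T$ and no
other homology. Tensoring its truncation triangle with $B_i^*$ and $B_i$ gives a
triangle of bimodules
\[
q^2N[1]\to B_i^*\Lo_{T_z}B_i\to N\xrightarrow{\ y\ }q^2N[2].
\]

Let $b_i(w)=1$. In $T_z$ we have $z1_w=\pm(h'g'-h''g'')$. So the kernel of
$T_z1_w\to\bar T_i1_w$ is generated by $g',g''\in e_iT_z$. As $B_i^*e_i=0$, this
gives $\Tor_1^{T_z}(B_i^*,B_i)=0$. By the long exact sequence,
$y\colon H_2(N)\to q^2H_0(N)$ is surjective. At each pair of words and in each
degree, its source and target are free $\Bbbk$-modules of the same finite rank.
It is therefore bijective, and $(\varepsilon,\varepsilon y)$ is the required
isomorphism.
\end{proof}

\begin{prop}
For $i\ge1$, $j\ge i+2$ and $k\geq2$ we have
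\[
B_i\Lo B_{j-2}\cong B_j\Lo B_i,\quad
B_j^*\Lo B_i\cong B_i\Lo B_{j-2}^*,\quad
B_k^*\Lo I_0\cong I_0\Lo B_k^*,
\]
together with the mirror images of these isomorphisms.
\end{prop}

\begin{proof}
The products in the first isomorphism need not be derived. At a word $uu'v$,
both equal $\bigl(T/(I_i+I_j)\bigr)1_{u\rr\bb\rr u'\rr\bb\rr v}$. On both, a
diagram acts on the right by lifting it to a diagram with two strands $\oo$ and
cabling both. This proves the first isomorphism.

Now allow $i\ge0$, with $j\ge i+2$. We claim that
$\Tor_{>0}^T(B_j^*,\bar T_i)=0$. It suffices to check this at words $w$ with
$b_i(w)=1$ and $b_j(w)\le1$. By \eqref{eq:cap}, $B_j^*\otimes C_w$ is then
either zero or the corresponding complex for $T^{r-2}$. The claim follows from
Proposition~\ref{prop:res}.

Next, the Morita equivalence between $\bar T_j$ and $T^{r-2}$ matches the ideals
generated by the words with $b_i=0$, so $B_j^*I_i=I_iB_j^*$. With the claim,
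this gives
\[
B_j^*\Lo I_i\cong I_i\Lo B_j^*,\qquad
B_j^*\Lo\bar T_i\cong\bar T_i\otimes B_j^*.
\]
For $i=0$ we obtain the third isomorphism. For $i\ge1$, use
$\bar T_i\cong B_i\otimes B_i^*$ and the mirror of the first isomorphism:
\[
B_j^*\Lo B_i\cong B_i\otimes B_i^*\otimes B_j^*\otimes B_i
\cong B_i\otimes B_{j-2}^*\otimes B_i^*\otimes B_i
\cong B_i\otimes B_{j-2}^*.\qedhere
\]
\end{proof}

\subsection{Blob relations}

\subsubsection{The quadratic relation}

The first half of Theorem~\ref{thm:main}(d) follows from the next proposition,
since both cones are then quasi-isomorphic to $q^2\Pi\bar T_0[1]$.

\begin{prop}
We have $X\Lo X\cong X\otimes X$, and there is an exact sequence of bimodules
\[
0\to\lambda q^2\Pi X\to q^2\Pi T\to X\otimes X\to\lambda^{-1}X\to0,
\]
in which the outer maps are given by unbraiding.
\end{prop}

\begin{proof}
Since $\bar T_0\otimes P_{\rr v}=0$, Proposition~\ref{prop:G} gives
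$\bar T_0\Lo G=0$, and hence $\bar T_0\Lo I_0\cong\Sigma\bar T_0[1]$. Now tensor
$0\to I_0\to T\to\bar T_0\to0$ with $I_0$. We find that $\Tor_{>0}(I_0,I_0)=0$
and that
\[
0\to\Sigma\bar T_0\to I_0\otimes I_0\to I_0\to0
\]
is exact, where the second map is multiplication. Shift by $\lambda^{-2}$ and
apply Proposition~\ref{prop:X}.
\end{proof}

\subsubsection{The inverse of $\Xi$}

Recall Keller's criterion \cite[\S\S4.2 and~6.1]{Ke}. Tensoring with a
dg-bimodule $Y$ over a dg-algebra $A$ is a derived equivalence if $Y$ is a
compact generator on the left and the right action $A\to\RHOM_A(Y,Y)$ is a
quasi-isomorphism. Its inverse is then the right adjoint $\RHOM_A(Y,-)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix the number of black strands. We apply the criterion to $I_0$. If
$b_0(w)=0$, then $I_01_w=P_w$. If $b_0(w)=1$, then $I_01_w$ is the cone of a map
$P_w\to P_{w'}\oplus P_{w''}$ with $b_0(w')=b_0(w'')=0$. So $I_0$ is compact,
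and it generates all the $P_w$.

It remains to show that $1_wT\to\RHOM_T(I_01_w,I_0)$ is a quasi-isomorphism when
$b_0(w)\le1$. For $b_0(w)=0$ this says that $1_wT=1_wI_0$. For $b_0(w)=1$, since
$1_{w'}I_0=1_{w'}T$, it says that
\[
0\to1_wT\xrightarrow{\ t\mapsto(\alpha t,\,\alpha\omega t)\ }(1_{w'}T)^2
\xrightarrow{\ (t',t'')\mapsto\omega\beta t'-\beta t''\ }1_wI_0\to0
\]
is exact. Up to order and sign, this is the mirror of the resolution of
$I_01_w$ given by Proposition~\ref{prop:res}.
\end{proof}

\subsubsection{The loop around the blue strand}

Multiplying the next isomorphism by $\lambda^{-1}q^{-1}\Pi^{-1}$ gives the
second half of Theorem~\ref{thm:main}(d).

\begin{prop}
We have $B_1^*\Lo I_0\Lo B_1\cong T^{r-2}\oplus\Sigma T^{r-2}[1]$.
\end{prop}

\begin{proof}
Consider the inclusion $I_0\to T$ and the connecting morphism
$I_0\to\Sigma T[1]$ of Proposition~\ref{prop:G}. Apply $B_1^*\Lo-\Lo B_1$ to
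both and compose with $\varepsilon$. This defines a morphism of bimodules from
the left side to the right side. We show that it is a quasi-isomorphism at each
word $v$.

Resolve $B_11_v$ by $C_w$, where $w=\rr\bb\rr v$, $w'=\rr\rr\bb v$ and
$w''=\bb\rr\rr v$. Put $U=B_1^*1_w\cong P_v$. The only non-projective term of
$I_0\otimes C_w$ is $I_01_{w''}$. It has a resolution
$P_{w''}\to P_w\oplus P_w$, and $B_1^*$ kills $P_{w''}$. So this term has no
higher $\Tor$ with $B_1^*$, and the derived product is computed by
\[
B_1^*\otimes I_0\otimes C_w:\qquad
U\to(U\otimes\alpha)\oplus(U\otimes\alpha\omega)\to U .
\]
The first map is $y\mapsto-y\otimes\alpha$. The second is zero, because
$\alpha\beta$ and $\alpha\omega\beta$ factor through $w''$. Thus $H_0=U$,
$H_1=U\otimes\alpha\omega$ and $H_2=0$. The first component of our morphism is
the identity on $H_0$.

On $H_1$, the second component is the connecting homomorphism. Lift
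$y\otimes\alpha\omega$ to $y\otimes(\alpha\omega,0)\in B_1^*\otimes G1_{w''}$.
Since $\delta(\alpha\omega\beta)=1$, its boundary is
\[
y\otimes(\alpha\omega\beta,0)
=y\alpha\omega\beta\otimes(1_w,0)-y\otimes(0,1_w)=-y\otimes(0,1_w).
\]
So $H_1$ maps isomorphically onto $\Sigma U$.
\end{proof}

\subsection{The blob 2-category}

Let $\Bbbk$ be a field. The blob $2$-category $\fB$ of \cite[\S6]{LNV} has
objects $r\in\mathbb{N}$. Its hom-category $\fB(r,r')$ consists of the
dg-functors, equivalently dg-bimodules, built from compositions of $\Xi$,
$\sB_i$ and $\bar\sB_i$ by cone bounded, locally finite iterated extensions. By
the quadratic relation, $\fB(r,r)$ contains $\Xi^{-1}$.

Write $\chi$ for the graded Euler characteristic of a totalized complex. We need
two features of the definition of the asymptotic Grothendieck group \cite{Na}.
First, $\KO(\fB(r,r'))$ is spanned over $\bK$ by the classes of compositions.
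Second, $Y\mapsto\chi(1_vY1_w)$ induces a linear form on it, because in each
$(q,\lambda)$-degree such an extension has only finitely many nonzero terms.

Define linear forms $\varphi_v$ on the modules $M\otimes V^{\otimes r}$ as
follows: $\varphi_\emptyset$ is the coefficient of $m_\emptyset$, and
\[
\varphi_{v\bb}=\varphi_v\circ q^{-1}KE,\qquad
\varphi_{v\rr}=\varphi_v\circ(1\otimes\nu_0^*).
\]

\begin{lem}\label{lem:chi}
The forms $\varphi_v$ separate points, and $\chi(1_vT1_w)=\varphi_v(m_w)$.
\end{lem}

\begin{proof}
On $M$ the forms $\varphi_{\bb^k}$ are nonzero multiples of the coordinates. If
$m\neq0$ lies in $M\otimes V^{\otimes r}$ with $r\ge1$, then $1\otimes\nu_0^*$
is nonzero on $m$ or on $KEm$. Induction on $r$ gives the first claim.

For the second we use Theorem~\ref{thm:basis} and induction on the length of the
top word, removing the strand that ends at the far right. Suppose this strand is
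red, and write $w=w_1\rr\bb^k$. Then
$\chi(1_{v\rr}T1_w)=q^k\chi(1_vT1_{w_1\bb^k})$. This agrees with
$(1\otimes\nu_0^*)m_w=q^km_{w_1\bb^k}$.

Suppose it is black. It starts at some black letter of $w$, giving a
factorization $w=w_1\bb w_2$. Let $\mu$ be the weight of $m_{w_1}$ and $\mu'$
the weight of $m_{w_1w_2}$. The strand crosses $w_2$, which contributes
$\mu'/\mu$. It may first cross $w_1$, be nailed and return, which contributes
$-\mu^2$. It carries any number of dots. The total factor is
\[
\frac{\mu'}{\mu}\cdot\frac{1-\mu^2}{1-q^2}=q^{-1}\mu'\langle\mu\rangle .
\]
This agrees with $Em_w=\sum\langle\mu\rangle m_{w_1w_2}$, where the sum is over
the same factorizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
For a composition $D$ of the generators $\xi,\cup_i,\cap_i$, let $Y_D$ be the
corresponding derived product of the bimodules $X,B_i,\bar B_i$. By parts (b)
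and (d), the classes $[Y_D]$ satisfy the defining relations of $\cB$. So
$D\mapsto[Y_D]$ defines surjective linear maps
\[
f\colon\Hom_\cB(r,r')\to\KO(\fB(r,r')),
\]
compatible with composition. We show that they are injective.

Let $\cP_r$ be the triangulated category generated by the shifts of the modules
$P_w$ over $T^r$. By Lemma~\ref{lem:chi}, each $P\in\cP_r$ has a unique class
$\cl(P)\in M\otimes V^{\otimes r}$ with $\chi(1_vP)=\varphi_v(\cl P)$ for all
$v$. This class is additive on triangles, and $\cl(P_w)=m_w$.

The functors $\sB_i$, $\bar\sB_i$ and $\Xi$ preserve these categories and act on
classes as $\cup_i$, $\cap_i$ and $\xi$. Indeed, by Lemma~\ref{lem:serre} it
suffices to check this on the $P_w$, with $b_i(w)\le1$ for $\bar\sB_i$ and
$b_0(w)\le1$ for $\Xi$. There, Propositions~\ref{prop:res}, \ref{prop:morita}
and~\ref{prop:X} and formula \eqref{eq:cap} give exactly the formulas
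\eqref{eq:action}. Therefore
\[
\chi(1_vY_D1_w)=\varphi_v(Dm_w).
\]
If $f$ kills an element of $\Hom_\cB(r,r')$, then by Lemma~\ref{lem:chi} that
element kills every $m_w$. These vectors span $M\otimes V^{\otimes r}$, so the
element is zero by Theorem~\ref{thm:SW}.
\end{proof}

\end{document}
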